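\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the representation type of quantised Borel-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which quantised Borel-Schur algebras have finite, tame or wild
representation type. There is no restriction on the rank, the degree, the
quantum parameter or the characteristic of the field.
\end{abstract}

\section{Introduction}

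Let $\K$ be an algebraically closed field and let $v$ be a non-zero element of
$\K$. Polynomial representations of degree $r$ of the quantum general linear
group with parameter $v$ are modules over the quantised Schur algebra $S(n,r)$.
The upper triangular part of the quantum group gives a subalgebra $S^+(n,r)$,
the quantised Borel-Schur algebra (see \cite{PW,DR,DG}). Its simple modules are
one-dimensional, and quantised Weyl modules are induced from them. Donkin,
Santana and Yudin \cite{DSY} used this to obtain resolutions of quantised Weyl
modules. It is therefore of interest to know when the indecomposable
$S^+(n,r)$-modules can be classified.

By Drozd's theorem \cite{Dr}, a finite dimensional algebra which does not have
finite representation type is either tame or wild. For Schur algebras the type
is known by \cite{DEMN}, and for their quantisations by \cite{EN}. For
Borel-Schur algebras it is known in the classical case $v=1$. There Erdmann,
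Santana and Yudin found the algebras of finite type in \cite{ESY1}, and
separated the tame ones from the wild ones in \cite{ESY2}. Here we solve the
problem for arbitrary $v$. The answer is Theorem~\ref{main}. Its proof does not
use the classification for $v=1$, and covers that case too.

The result is stated in terms of the least positive integer $\ell$ for which
the quantum integer $[\ell]$ vanishes. It is not obtained from the classical
list by writing $\ell$ in place of the characteristic. If $\ell=2$ and the
characteristic is not $2$, then $S^+(2,4)$ has finite type and $S^+(2,5)$ is
tame, while in characteristic $2$ both are wild. The value $\ell=4$, which has
no classical counterpart, gives one more tame algebra.

For $n=2$ we take two techniques from \cite{ESY1}: lowering the degree by means
of an idempotent, and finding a commutative square with two arms in a covering.
Coverings and degenerations are also used in \cite{ESY2}. Most of our work goes
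into showing that the remaining algebras are not wild. A theorem of
Skowro\'nski \cite{Sk2} reduces this to inequalities for three quadratic forms
in infinitely many variables. We prove these by writing each form as a sum of
non-negative local terms, so that no Auslander-Reiten quiver has to be computed.

Section~\ref{notation} contains the definitions and the general criteria for
representation type which we need. In Section~\ref{large} we deal with
$n\ge 3$. In Section~\ref{two} we describe $S^+(2,r)$ by quiver and relations,
introduce its covering, and find the algebras of infinite and of wild type.
The quadratic forms are studied in Section~\ref{forms}, and the classification
is assembled in Section~\ref{classification}.

\section{Notation and basic results}\label{notation}

We write $p\ge 0$ for the characteristic of $\K$, and $\N$ for the set of
non-negative integers. Let $n$ and $r$ be positive integers. We denote by
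$\Lambda(n,r)$ the set of $\lambda\in\N^n$ with $\sum_i\lambda_i=r$. Put
\[
[m]=v^{m-1}+v^{m-3}+\dots+v^{1-m},\qquad
\ell=\min\{\,m\ge 1\mid [m]=0\,\},
\]
with $\ell=\infty$ if there is no such $m$. Thus $\ell\ge2$. If $v^2\ne1$, then
$\ell$ is the order of $v^2$. If $v^2=1$ and $p>0$, then $\ell=p$.

The divided power form of the quantised enveloping algebra of
$\mathfrak{gl}_n$, specialised at $v$, acts on $(\K^n)^{\otimes r}$. Its image
is the algebra $S(n,r)$. This contains the projections $\xi_\lambda$ onto the
weight spaces, $\lambda\in\Lambda(n,r)$. The \emph{quantised Borel-Schur
algebra} $S^+(n,r)$ is the subalgebra generated by the $\xi_\lambda$ and the
divided powers $E_i^{(m)}$, where $1\le i<n$ and $m\ge1$. The operator
$E_i^{(m)}$ adds $m$ to the $i$th entry of a weight and subtracts $m$ from the
next entry. We have
\begin{gather}
E_i^{(s)}E_i^{(t)}=\genfrac{[}{]}{0pt}{}{s+t}{s}E_i^{(s+t)},\label{divided}\\
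E_i^{(2)}E_j-E_iE_jE_i+E_jE_i^{(2)}=0\qquad\text{if }|i-j|=1.\label{serre}
\end{gather}
The basis theorem for these algebras (see \cite{DR} or \cite[\S 8]{DG}) gives
the following.

\begin{lemma}\label{dimension}
The dimension of $\xi_\mu S^+(n,r)\xi_\lambda$ is the number of upper
triangular $n\times n$ matrices over $\N$ with row sums $\mu$ and column sums
$\lambda$. In particular, it is one if $\mu=\lambda$, and it is zero unless
$\mu$ dominates $\lambda$.
\end{lemma}

We reserve the word \emph{tame} for algebras of infinite type. Let $A$ be a
finite dimensional algebra, and let $B$ be a quotient of $A$ or an algebra
$\eps A\eps$, with $\eps$ an idempotent. If $B$ is wild, or has infinite type,
then the same holds for $A$ (see \cite[I.4]{Er}). We use this without comment.
Recall also that a string algebra is never wild, and that it has finite type if
it has no bands \cite{BR}.

The next result is Crawley-Boevey's version of the degeneration theorem of
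Geiss~\cite{Ge}.

\begin{theorem}[{\cite[Theorem B]{CB}}]\label{degeneration}
Let $A$ be a finite dimensional algebra, and let $f_1,\dots,f_m\colon\K\to A$
be polynomial maps. Put $A_h=A/(f_1(h),\dots,f_m(h))$. If $A_h\cong A_1$ for
all $h\ne0$, and $A_0$ is not wild, then $A_1$ is not wild.
\end{theorem}

Now we turn to coverings. Let $R$ be a connected locally bounded category,
given by a quiver without oriented cycles and by relations. A full subcategory
is \emph{convex} if it contains every path of the quiver whose end points lie
in it. We assume that each finite set of vertices lies in a finite convex
subcategory. One calls $R$ \emph{strongly simply connected} if all its finite
connected convex subcategories are simply connected.

By a \emph{vector} we mean a function $z$ from the vertices of $R$ to $\N$,
with finite support. The \emph{Tits form} of $R$ is
\[
T(z)=\sum_i z_i^2-\sum_{i\to j}z_iz_j+\sum_{i,j}r_{ij}z_iz_j .
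\]
Here the second sum is over the arrows, and $r_{ij}$ is the number of relations
from $i$ to $j$ in a minimal generating set. The Tits form of a convex
subcategory is the restriction of $T$.

\begin{proposition}\label{criteria}
Suppose that $\Z$ acts on $R$, freely on the vertices, and that the orbit
algebra $A=R/\Z$ is finite dimensional.
\begin{enumerate}[(a)]
\item If $T(z)<0$ for some vector $z$, then $A$ is wild.
\item If $T(z)=0$ for some vector $z\ne0$, then $A$ has infinite type.
\end{enumerate}
Suppose in addition that $R$ is strongly simply connected.
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item If there is $C>0$ such that $|\supp z|\le C\,T(z)$ for all vectors $z$,
then $A$ has finite type.
\item If $T(z)\ge0$ for all vectors $z$, and every vector $z\neq0$ with
$T(z)=0$ has a coordinate greater than $2$, then $A$ is not wild.
\end{enumerate}
\end{proposition}

\begin{proof}
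(a) If $A$ is not wild, then no finite convex subcategory of $R$ is wild, by
\cite[Proposition~2]{DS}. The Tits form of such a subcategory is then
non-negative on vectors, by \cite{dP}.

(b) Since $\Z$ is torsion-free, $A$ has finite type if and only if $R$ is
locally representation-finite \cite[\S 3]{Ga}. In that case every finite convex
subcategory has finite type, so its Tits form is positive on non-zero vectors
\cite{Bo}.

(c) Here $T$ is positive on non-zero vectors. A finite connected convex
subcategory of $R$ satisfies the separation condition, and hence has a
preprojective component (see \cite{Sk1}). By \cite{Bo}, it has finite type, and
the dimension vector $z$ of each of its indecomposable modules satisfies
$T(z)=1$. So the support of an indecomposable finite dimensional $R$-module is
a connected set of at most $C$ vertices. The indecomposable modules which are
non-zero at a given vertex therefore all live on one finite convex subcategory.
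Thus $R$ is locally representation-finite.

(d) Skowro\'nski's theorem \cite[\S 2]{Sk2} says that, for a strongly simply
connected $R$ and a torsion-free group, the orbit algebra is of polynomial
growth if and only if $R$ has no convex subcategory which is hypercritical or
pg-critical. The Tits form of a hypercritical algebra is negative on some
vector, so these algebras do not occur. A pg-critical algebra contains, by its
definition, a representation-infinite tilted algebra of type $\widetilde D$ as
a convex subcategory (see \cite{NS}). Hence it contains a convex tame concealed
algebra of type $\widetilde A$ or $\widetilde D$. The Tits form of the latter
vanishes on a non-zero vector with all coordinates at most $2$ (see \cite{HV}).
So pg-critical algebras do not occur either.
\end{proof}

\section{The case $n\ge 3$}\label{large}

For $n\ge3$ the representation type does not depend on $v$ or $p$.

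\begin{proposition}\label{largewild}
If $n\ge3$, $r\ge2$ and $(n,r)\ne(3,2)$, then $S^+(n,r)$ is wild.
\end{proposition}

\begin{proof}
We choose three weights as follows, adding zeros at the end if necessary:
\[
\begin{array}{llll}
\lambda=(r-3,1,2),&\mu=(r-2,2,0),&\nu=(r-1,0,1),&\text{if }r\ge3;\\
\lambda=(0,0,1,1),&\mu=(0,1,1,0),&\nu=(1,0,0,1),&\text{if }r=2,\ n\ge4.
\end{array}
\]
By Lemma~\ref{dimension}, the space $\xi_\mu S^+(n,r)\xi_\lambda$ has dimension
two and $\xi_\nu S^+(n,r)\xi_\lambda$ has dimension one. The weights $\mu$ and
$\nu$ are not comparable in the dominance order. So, for
$\eps=\xi_\lambda+\xi_\mu+\xi_\nu$, the algebra $\eps S^+(n,r)\eps$ is the path
algebra of the wild quiver $\nu\leftarrow\lambda\rightrightarrows\mu$.
\end{proof}

\begin{proposition}\label{threetwo}
The algebra $S^+(3,2)$ is tame.
\end{proposition}

\begin{proof}
We write $ij$ for the sum of the $i$th and $j$th unit vectors, so that, for
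example, $23=(0,1,1)$. By Lemma~\ref{dimension}, the idempotent
$\xi_{23}+\xi_{12}$ cuts out the Kronecker algebra. Hence $S^+(3,2)$ has
infinite type.

The non-zero generators $E_i^{(m)}\xi_\lambda$ are the arrows of the following
quiver $Q$:
\[
\begin{array}{llll}
E_2\colon&33\xrightarrow{\ \alpha\ }23,&23\xrightarrow{\ \beta\ }22,
 &13\xrightarrow{\ \delta\ }12,\\[0.5ex]
E_1\colon&12\xrightarrow{\ \alpha'\ }11,&22\xrightarrow{\ \beta'\ }12,
 &23\xrightarrow{\ \gamma\ }13,\\[0.5ex]
E_2^{(2)}\colon&33\xrightarrow{\ \eta\ }22,\\[0.5ex]
E_1^{(2)}\colon&22\xrightarrow{\ \eta'\ }11.
\end{array}
\]
Paths are composed from right to left. For $h\in\K$, let $A_h$ be the quotient
of $\K Q$ by the relations
\[
\beta\alpha=h[2]\eta,\qquad \alpha'\beta'=h[2]\eta',\qquad
\beta'\eta=h\,\delta\gamma\alpha,\qquad \eta'\beta=h\,\alpha'\delta\gamma .
\]
For $h=1$ these hold in $S^+(3,2)$. The first two come from \eqref{divided},
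and the other two from \eqref{serre} applied to the weights $33$ and $23$. So
$S^+(3,2)$ is a quotient of $A_1$.

If $h\ne0$, the substitution $\eta\mapsto h\eta$, $\eta'\mapsto h\eta'$,
$\gamma\mapsto h^2\gamma$ gives $A_1\cong A_h$. The algebra
$A_0=\K Q/(\beta\alpha,\alpha'\beta',\beta'\eta,\eta'\beta)$ is a string
algebra. By Theorem~\ref{degeneration}, $A_1$ is not wild.
\end{proof}

\section{A covering in the case $n=2$}\label{two}

In this section we write $E=E_1$ and $\xi_i=\xi_{(i,r-i)}$. By
Lemma~\ref{dimension}, the elements $E^{(j-i)}\xi_i$, with $0\le i\le j\le r$,
form a basis of $S^+(2,r)$. Their products are given by \eqref{divided}, and do
not depend on $r$. So, as in the classical case \cite{ESY1}, we have
\begin{equation}\label{corner}
S^+(2,r')\cong \eps S^+(2,r)\eps,\qquad\text{for } r'\le r\text{ and }
\eps=\xi_0+\dots+\xi_{r'}.
\end{equation}
If $r<\ell$, then $S^+(2,r)$ is the path algebra of a linear quiver of type
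$A_{r+1}$. From now on we suppose that $\ell$ is finite.

Let $A(\ell,r)$ be the algebra with vertices $0,\dots,r$, with arrows
$x\colon i\to i+1$ and $y\colon i\to i+\ell$, and with all relations of the
form
\begin{equation}\label{relations}
x^\ell=0,\qquad xy=yx .
\end{equation}
For $i\le j$, the space of paths from $i$ to $j$ is one-dimensional modulo
these relations. It is spanned by $x^sy^t$, where $j-i=s+\ell t$ and
$0\le s<\ell$.

\begin{lemma}\label{presentation}
If $p=0$ or $r<p\ell$, then $S^+(2,r)\cong A(\ell,r)$. If $r=p\ell$, then
$A(\ell,r)/(y^p)$ is a quotient of $S^+(2,r)$.
\end{lemma}

\begin{proof}
By \eqref{divided}, there is a homomorphism $A(\ell,r)\to S^+(2,r)$ with
$x\mapsto E$ and $y\mapsto E^{(\ell)}$. The quantum version of Lucas' Theorem
gives
\[
\genfrac{[}{]}{0pt}{}{\ell t}{\ell}=\pm t,\qquad
\genfrac{[}{]}{0pt}{}{s+\ell t}{s}=\pm1\quad\text{for }0\le s<\ell .
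\]
So $x^sy^t$ is sent to $\pm[s]!\,t!\,E^{(s+\ell t)}$. The coefficient is
non-zero if $p=0$ or $t<p$. This proves the first statement. If $r=p\ell$, the
map becomes an isomorphism after we factor out the one-dimensional ideals
spanned by $y^p$ and by $E^{(r)}\xi_0$.
\end{proof}

For $r\ge\ell$, let $R(\ell,r)$ be the category with vertices $(i,k)$, where
$0\le i\le r$ and $k\in\Z$, with arrows
\[
x\colon(i,k)\to(i+1,k),\qquad y\colon(i,k)\to(i+\ell,k+1),
\]
and with the relations \eqref{relations}. The group $\Z$ acts by translating
$k$, and the orbit algebra is $A(\ell,r)$. The vertices with $|k|\le N$ form a
finite convex subcategory. The relations \eqref{relations} are a minimal
generating set, as one sees from their degrees in $x$ and $y$. Hence the Tits
form is
\begin{equation}\label{tits}
T(z)=\sum_{i,k}z_{i,k}\bigl(z_{i,k}-z_{i+1,k}-z_{i+\ell,k+1}
+z_{i+\ell,k}+z_{i+\ell+1,k+1}\bigr),
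\end{equation}
where $z_{i,k}=0$ for $i>r$.

\begin{lemma}\label{simply}
The category $R(\ell,r)$ is strongly simply connected.
\end{lemma}

\begin{proof}
Identify $(i,k)$ with the point $(i-\ell k,k)$ of $\Z^2$. The arrows become
horizontal and vertical unit steps. Let $B$ be a finite connected convex
subcategory. No arrow is parallel to another path, so any two presentations of
$B$ differ only by rescaling the arrows. Let $X$ be the complex obtained from
the quiver of $B$ by filling in all unit squares with four vertices in $B$.
Each such square carries a relation $xy=yx$ with $xy\ne0$. So the fundamental
group of $B$ is a quotient of that of $X$.

By convexity, each horizontal row of $X$ is an interval. Between two
consecutive rows $I$ and $J$, the complex is the rectangle
$(I\cap J)\times[0,1]$, possibly of width zero. Since $X$ is connected, it is
contractible.
\end{proof}

\begin{proposition}\label{lower}
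\begin{enumerate}[(i)]
\item The algebra $A(\ell,5)$ has infinite type for $\ell=2,3,4$.
\item The algebra $S^+(2,r)$ is wild in each of the following cases:
\[
\ell\ge5,\ r=\ell+1;\qquad\quad \ell\le4,\ r=6;\qquad\quad \ell=p=2,\ r=4 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\ell=p=2$. The quiver of $S^+(2,4)$ has the arrows
$i\to i+1$, $i\to i+2$ and $0\to4$, given by $E$, $E^{(2)}$ and $E^{(4)}$. Its
separated quiver is connected, and properly contains the cycle
$0,2',1,3',2,4'$. So $S^+(2,4)$ is wild, already modulo the square of its
radical. By \eqref{corner}, $S^+(2,6)$ is wild too. We exclude $\ell=p=2$ from
the rest of the proof of (ii).

Consider a commutative square. Attach to its two middle vertices two linear
arms, with $s$ and $t$ further vertices and with any orientation. We say that
the resulting quiver, with its single relation, has \emph{shape} $(s,t)$. The
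Tits forms for the shapes $(2,2)$ and $(4,1)$ have the radical vectors
\[
\delta=
\begin{array}{ccccccc}
&&&2\\ 1&2&3&&3&2&1\\ &&&2
\end{array}
\qquad\text{and}\qquad
\delta=
\begin{array}{cccccccc}
&&&&&3\\ 1&2&3&4&5&&4&2\\ &&&&&3
\end{array}.
\]
Extend the left arm by one vertex, and extend $2\delta$ by the value $1$ at
this vertex. We get vectors on which the Tits forms for the shapes $(3,2)$ and
$(5,1)$ take the value $-1$.

The table lists sets of vertices of $R(\ell,r)$. Each arm is written starting
from the middle vertex of the square to which it is attached.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|l|c}
\ell&r&\text{source, sink}&\text{middle vertices and arms}&\text{shape}\\ \hline
2&5&(1,0),\ (4,1)&(3,1),(5,2),(4,2)&(2,2)\\
 & & &(2,0),(0,-1),(1,-1)&\\ \hline
3&5&(1,0),\ (5,1)&(2,0),(3,0),(0,-1),(1,-1),(2,-1)&(4,1)\\
 & & &(4,1),(3,1)&\\ \hline
4&5&(0,0),\ (5,1)&(1,0),(2,0),(3,0)&(2,2)\\
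 & & &(4,1),(3,1),(2,1)&\\ \hline
2&6&(1,0),\ (4,1)&(3,1),(5,2),(4,2),(6,3)&(3,2)\\
 & & &(2,0),(0,-1),(1,-1)&\\ \hline
3&6&(2,0),\ (6,1)&(3,0),(4,0),(1,-1),(2,-1),(3,-1),(0,-2)&(5,1)\\
 & & &(5,1),(4,1)&\\ \hline
4&6&(1,0),\ (6,1)&(2,0),(3,0),(4,0),(0,-1)&(3,2)\\
 & & &(5,1),(4,1),(3,1)&\\ \hline
\ge5&\ell+1&(0,0),\ (r,1)&(1,0),(2,0),(3,0),(4,0)&(3,2)\\
 & & &(\ell,1),(\ell-1,1),(\ell-2,1)&
\end{array}
\]
In each case the restriction of \eqref{tits} to the given set is the Tits form
of the given shape. The first three cases and Proposition~\ref{criteria}(b)
prove (i).

The other four cases, with Proposition~\ref{criteria}(a) and
Lemma~\ref{presentation}, prove (ii) unless $r=p\ell$. This happens only for
$r=6$ and $(\ell,p)=(2,3)$ or $(3,2)$. Then we use the covering
$R(\ell,6)/(y^p)$ of $A(\ell,6)/(y^p)$. Its additional relations go from
$(0,k)$ to $(6,k+p)$. The set in the table contains no such pair of vertices,
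so the Tits form still takes the value $-1$.
\end{proof}

\section{The Tits form for $r=5$}\label{forms}

This section is devoted to the proof of the following result.

\begin{proposition}\label{inequalities}
Let $\ell\in\{2,3,4\}$, and let $z$ be a vector for $R(\ell,5)$.
\begin{enumerate}[(i)]
\item We have $T(z)\ge0$.
\item If $T(z)=0$ and $z\ne0$, then some coordinate of $z$ is greater than $2$.
\item If $\ell\in\{2,3\}$ and $z_{5,k}=0$ for all $k$, then
$|\supp z|\le 1296\,T(z)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof for $\ell=4$]
Write $z_i$ for $z_{i,k}$ and $z_i'$ for $z_{i,k+1}$. Comparing coefficients
with \eqref{tits}, we get
\begin{align*}
48\,T(z)=\sum_k\Bigl(\,&12(z_1-2z_2+z_3)^2+4(z_1-3z_3+2z_4)^2
+2(3z_0-2z_1+2z_4-3z_5)^2\\
&+3(z_0+2z_1-2z_4'-z_5')^2+3(3z_0-2z_1-2z_4'+3z_5')^2\\
&+24z_0z_4+24z_1z_5+36z_0z_5\Bigr).
\end{align*}
This proves (i). Suppose that $T(z)=0$, so that all the squares vanish. Put
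$s_k=3z_{0,k}-2z_{1,k}$ and $t_k=3z_{5,k}-2z_{4,k}$. The third and fifth
squares give $t_k=s_k=-t_{k+1}$. As $z$ has finite support, all $s_k$ and $t_k$
are zero. So $z_{1,k}$ and $z_{4,k}$ are divisible by $3$. If no coordinate
exceeds $2$, they vanish, and so do $z_{0,k}$ and $z_{5,k}$. The first two
squares then show that $z=0$.
\end{proof}

For $\ell=2$ and $\ell=3$ we need piecewise quadratic terms as well. In both
cases the vertices of $R(\ell,5)$ can be partitioned into commutative ladders
with two rows of length three. The coordinates of $z$ on the $k$th ladder are
\[
Z_k=\begin{cases}
(z_{0,k},\,z_{1,k},\,z_{2,k},\,z_{3,k+1},\,z_{4,k+1},\,z_{5,k+1}),
&\text{if }\ell=3,\\
(z_{0,-k},\,z_{2,1-k},\,z_{4,2-k},\,z_{1,-k},\,z_{3,1-k},\,z_{5,2-k}),
&\text{if }\ell=2.
\end{cases}
\]
For $Z=(a,b,c,d,e,f)$ and $Z'=(a',\dots,f')$ in $\N^6$, define\begin{align*}
L(Z)={}&a^2+b^2+c^2+d^2+e^2+f^2\\
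&-ab-bc-de-ef-ad-be-cf+ae+bf,\\[1ex]
B(Z,Z')={}&\begin{cases}
(da'+fc'-dc')+eb',&\text{if }\ell=3,\\
(de'+ab'-db')+(ef'+bc'-ec')+dc',&\text{if }\ell=2.
\end{cases}
\end{align*}
Then \eqref{tits} becomes
\begin{equation}\label{ladders}
T(z)=\sum_k\bigl(L(Z_k)+B(Z_k,Z_{k+1})\bigr).
\end{equation}
The form $L$ is invariant under the reversal $Z\mapsto Z^*=(f,e,d,c,b,a)$. It
is positive definite, since
\[
12L=3(2c-b-f)^2+3(2d-a-e)^2+(3a-2b+e)^2+(3f-2e+b)^2+4(b^2-be+e^2).
\]

We write $t_+=\max(t,0)$. For non-negative $s,t,s',t'$ we have
\begin{equation}\label{cut}
st'+ts'-ss'\ \ge\ -(s-t)_+\,(s'-t')_+ .
\end{equation}
Indeed, the left hand side is non-negative if $s\le t$ or $s'\le t'$, and it
always equals $tt'-(s-t)(s'-t')$.

The next lemma shares $L(Z_k)$ between the two neighbouring terms $B$ in
\eqref{ladders}.

\begin{lemma}\label{share}
Let $\ell\in\{2,3\}$. There is a function $\Phi\colon\N^6\to\frac1{72}\N$ such
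that the numbers
\[
D(Z)=L(Z)-\Phi(Z)-\Phi(Z^*),\qquad F(Z,Z')=\Phi(Z)+\Phi(Z'^*)+B(Z,Z')
\]
have the following properties, for all $Z,Z'\in\N^6$.
\begin{enumerate}[(a)]
\item $D(Z)\ge0$.
\item $F(Z,Z')\ge0$.
\item Suppose that $D(Z)=D(Z')=F(Z,Z')=0$ and $\Phi(Z)+\Phi(Z'^*)>0$. Then
$f+f'>0$, and some coordinate of $Z$ or $Z'$ is greater than $2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof for $\ell=3$]
Put
\[
u=(d-f)_+,\qquad w=\min(u,e),\qquad
\Phi(Z)=\tfrac18(u+w)^2+\tfrac12(u-w)^2 .
\]

(a) Let $g=d-f$ and $t=g-e$. The corresponding numbers for $Z^*$ are $g_*=c-a$
and $t_*=g_*-b$. Notice that $u>w$ if and only if $t>0$, and that
\[
2\Phi(Z)=\begin{cases}
(g_+)^2,&\text{if }t\le0,\\
g^2-et+\frac14t^2,&\text{if }t>0.
\end{cases}
\]
With $X=2a+t_*$ and $Y=2f+t$, we have the identity
\[
2L(Z)=X^2-XY+Y^2+g^2+g_*^2+(b-e)^2+tt_* .
\]
If $t\le0$ and $t_*\le0$, this shows at once that $D(Z)\ge0$. If $t>0$ and
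$t_*>0$, then
\[
X^2-XY+Y^2\ \ge\ \tfrac12(X^2+Y^2)\ \ge\ \tfrac12(t_*^2+t^2),
\]
and so $D(Z)>0$. By symmetry, there remains the case $t\le0<t_*$. Here
\begin{equation}\label{mixed}
2D(Z)=3a(a+t_*)+\bigl(Y-\tfrac12X\bigr)^2+\bigl(b-e+\tfrac12t_*\bigr)^2
+\Bigl(\bigl(g+\tfrac12t_*\bigr)^2-(g_+)^2\Bigr),
\end{equation}
and each of the four summands is non-negative.

(b) Let $u'=(c'-a')_+$ and $w'=\min(u',b')$ be the numbers $u,w$ for $Z'^*$.
By \eqref{cut}, we have $B(Z,Z')\ge ww'-uu'$. Therefore
\begin{equation}\label{link3}
8F(Z,Z')\ \ge\ (u+w-2u'+2w')^2+(u'+w'-2u+2w)^2 .
\end{equation}

(c) Both squares in \eqref{link3} vanish. If $u'=w'$, they give $u=w=0$ and
then $u'=w'=0$, contrary to the hypothesis. So $u'>w'$, which means that
$t_*>0$ for $Z'$. In the rest of this paragraph all letters refer to $Z'$, and
we omit the primes. Since $D$ vanishes, the proof of (a) shows that $t\le0$ and
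that the four summands in \eqref{mixed} are zero. With $h=\frac12t_*>0$, they
give
\[
a=0,\qquad d-e+f=h,\qquad e=b+h,\qquad f=d+h .
\]
Thus $f>0$. Moreover $e=2d$ is even and positive, so $c=b+2h=e+h>2$.
\end{proof}

\begin{proof}[Proof for $\ell=2$]
This time we put
\[
u=(d-a)_+,\qquad w=(e-b)_+,\qquad s=u-\tfrac23w,
\]
and
\[
\Phi(Z)=u^2-uw+\tfrac23w^2-\tfrac12(s_+)^2
=\tfrac49w^2+\tfrac13sw+s^2-\tfrac12(s_+)^2 .
\]
The second expression shows that $\Phi(Z)\ge0$.

(a) By symmetry we may assume that $e\ge b$. Put $g=d-a$, $h=c-f$ and
$t=h+\frac13(w-b)$. Then $w=e-b$ and $\Phi(Z^*)=\frac12(h_+)^2$. We have the
identity
\begin{equation}\label{three}
L(Z)=\tfrac14(2f-e+h)^2+\bigl(\tfrac34t^2+\tfrac16b^2\bigr)+M,
\end{equation}
where
\[
M=g^2-gw+\tfrac23w^2+a^2+a(g-b)+\tfrac12b^2-b\bigl(g-\tfrac23w\bigr).
\]
Since $h\le t+\frac13b$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{schwarz}
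\Phi(Z^*)\ \le\ \tfrac12\bigl(t+\tfrac13b\bigr)^2\ \le\ \tfrac34t^2+\tfrac16b^2 .
\end{equation}
Further,
\begin{equation}\label{cases}
M-\Phi(Z)=\begin{cases}
\frac12\bigl(a^2+g^2+(a+g-b)^2\bigr)-gw+\frac23bw,&\text{if }g<0,\\[0.5ex]
\frac12\bigl(a^2+(a-b)^2\bigr)+ag-bs,&\text{if }g\ge0,\ s\le0,\\[0.5ex]
\frac12\bigl(a^2+(a+s-b)^2\bigr)+\frac23aw,&\text{if }g\ge0,\ s>0.
\end{cases}
\end{equation}
This is non-negative in each case. Hence $D(Z)\ge0$.

(b) Let $u'=(c'-f')_+$, $w'=(b'-e')_+$ and $s'=u'-\frac23w'$ be the numbers
$u,w,s$ for $Z'^*$. Using \eqref{cut} twice, and $dc'\ge uu'$, we get
$B(Z,Z')\ge uu'-uw'-wu'$. Therefore
\begin{align*}
F(Z,Z')\ \ge\ &\bigl(\tfrac23(w-w')+\tfrac14(s-s')\bigr)^2\\
&+\tfrac1{16}\bigl(15s^2+18ss'+15s'^2-8(s_+)^2-8(s'_+)^2\bigr).
\end{align*}
If $ss'\ge0$, the last bracket is at least $7(s^2+s'^2)$. If $s>0>s'$, it
equals $7s^2+18ss'+15s'^2$, which is positive definite because $9^2<7\cdot15$.
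The case $s'>0>s$ is symmetric. So $F(Z,Z')\ge0$, and equality forces $s=s'=0$
and $w=w'$.

(c) By the last sentence, $\Phi(Z)=\Phi(Z'^*)=\frac49w^2$, and so $w>0$. As
$3u=2w$, we have $e\ge w\ge3$ and $g=u>0$. Now we use $D(Z)=0$. The second line
of \eqref{cases} gives $a=b=0$. Then equality in \eqref{schwarz} gives $t=0$,
that is, $h=-\frac13w$. Finally, the first square in \eqref{three} vanishes, so
$2f=e-h>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{inequalities} for $\ell=2,3$]
Put $D_k=D(Z_k)$ and $F_k=F(Z_k,Z_{k+1})$. These numbers lie in
$\frac1{72}\N$, and by \eqref{ladders}
\[
T(z)=\sum_k(D_k+F_k).
\]
This proves (i). Suppose that $Z_k\ne0$ and that the five numbers
\begin{equation}\label{five}
D_{k-1},\quad F_{k-1},\quad D_k,\quad F_k,\quad D_{k+1}
\end{equation}
are zero. Then $\Phi(Z_k)+\Phi(Z_k^*)=L(Z_k)>0$. So Lemma~\ref{share}(c)
applies to $(Z_k,Z_{k+1})$ or to $(Z_{k-1},Z_k)$. It shows that $z$ has a
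coordinate greater than $2$, and that $z_{5,j}\ne0$ for some $j$. The first
conclusion proves (ii).

In the situation of (iii), the second conclusion shows that one of the numbers
\eqref{five} is at least $\frac1{72}$ whenever $Z_k\ne0$. Each $D_j$ and each
$F_j$ occurs in \eqref{five} for at most three values of $k$. So at most
$216\,T(z)$ of the $Z_k$ are non-zero, and each has six coordinates.
\end{proof}

\section{The classification}\label{classification}

We are now able to state and prove the main result.

\begin{theorem}\label{main}
\begin{enumerate}[(1)]
\item The algebra $S^+(n,r)$ has finite type precisely when $n=1$, or $r=1$, or
$n=2$ and one of the following holds:
\begin{enumerate}[(i)]
\item $r\le\ell$;
\item $\ell=3$ and $r=4$;
\item $\ell=2$ and $r=3$;
\item $\ell=2$, $p\ne2$ and $r=4$.
\end{enumerate}
\item It is tame precisely when one of the following holds:
\begin{enumerate}[(i)]
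\item $(n,r)=(3,2)$;
\item $(n,r)=(2,5)$ and $\ell\in\{3,4\}$;
\item $(n,r)=(2,5)$, $\ell=2$ and $p\ne2$.
\end{enumerate}
\item In all other cases it is wild.
\end{enumerate}
\end{theorem}

\begin{proof}
The three types exclude one another, so it is enough to show that each algebra
has the type stated.

\emph{(a)} We have $S^+(1,r)=\K$, and $S^+(n,1)$ is the algebra of upper
triangular $n\times n$ matrices. These have finite type. The algebras with
$n\ge3$ and $r\ge2$ are covered by Propositions~\ref{largewild}
and~\ref{threetwo}. From now on let $n=2$.

\emph{(b)} If $r<\ell$, then $S^+(2,r)$ is hereditary of type $A_{r+1}$. If
$r=\ell$, we argue as for $r=p$ in \cite{ESY1}. The algebra is $A(\ell,\ell)$,
a string algebra whose underlying graph is a cycle. A band would have to go
round this cycle, and so would contain $x^\ell$ or its inverse. Hence there are
no bands, and the type is finite.

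\emph{(c)} Let $\ell\in\{2,3\}$. The category $R(\ell,4)$ is the convex
subcategory of $R(\ell,5)$ obtained by removing the vertices $(5,k)$. By
Lemma~\ref{simply} and Propositions~\ref{inequalities}(iii)
and~\ref{criteria}(c), the algebra $A(\ell,4)$ has finite type over every
algebraically closed field. The same then holds for $A(2,3)$, which is a
quotient of $A(2,4)$. By Lemma~\ref{presentation}, the algebras in
(1)(ii)--(iv) have finite type.

\emph{(d)} In (2)(ii) and (2)(iii) we have $p=0$ or $5<p\ell$. So
$S^+(2,5)\cong A(\ell,5)$. This algebra has infinite type by
Proposition~\ref{lower}(i). It is not wild, by Lemma~\ref{simply} and
Propositions~\ref{inequalities} and~\ref{criteria}(d).

\emph{(e)} The cases left are $\ell\ge5$ with $r>\ell$, then $\ell\le4$ with
$r\ge6$, and $\ell=p=2$ with $r\ge4$. These algebras are wild by
Proposition~\ref{lower}(ii) and \eqref{corner}.
\end{proof}

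\begin{remark}
The proof of Proposition~\ref{criteria}(d) shows a little more: the tame
algebras $S^+(2,5)$ are of polynomial growth.
\end{remark}

\end{document}
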